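\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{tikz}

\title{Random covers and the metrizability of para-Lindel\"of Moore spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\PMEA}{\mathrm{PMEA}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Par}{\mathrm{Par}}
\newcommand{\cont}{\mathfrak{c}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{rema}[thm]{Remark}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{clam}[thm]{Claim}
\newtheorem{ques}[thm]{Question}

\begin{document}

\begin{abstract}
We prove that the Product Measure Extension Axiom implies that every para-Lindel\"of Moore space is metrizable. Neither normality nor countable paracompactness is assumed. Together with an example of Navy, this shows that the metrizability of para-Lindel\"of Moore spaces is independent of $\mathrm{ZFC}$, relative to a strongly compact cardinal. Under the same axiom, para-Lindel\"of semistratifiable spaces and para-Lindel\"of $\Sigma$-spaces of character less than the continuum are paracompact.

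The proof uses open covers whose fineness is chosen at random. By combining it with independent families, we show that a real-valued measurable continuum suffices for all spaces of weight at most $\beth_\omega$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The metrization of Moore spaces has long been a meeting point of general topology, forcing and large cardinals. A \emph{Moore space} is a regular space $X$ with a sequence $\langle \mathcal{G}_l \mid l<\omega\rangle$ of open covers such that, for each $x \in X$, the stars $\St(x,\mathcal{G}_l)=\bigcup\{G \in \mathcal{G}_l \mid x \in G\}$ form a neighborhood base at $x$. By theorems of Bing~\cite{bing} and Michael~\cite{michael}, four properties of a Moore space $X$ coincide:
\begin{enumerate}
 \item $X$ is metrizable.
 \item $X$ is collectionwise normal.
 \item $X$ is paracompact, that is, every open cover has a locally finite open refinement.
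 \item Every open cover of $X$ has a $\sigma$-locally finite open refinement.
\end{enumerate}

Whether (2) can be weakened to normality, or (3) to countable paracompactness, depends on set theory. Fleissner~\cite{fleissner82} constructed a nonmetrizable normal Moore space from $\mathrm{CH}$, and also from the absence of inner models with measurable cardinals. The positive answers come from the \emph{Product Measure Extension Axiom} $\PMEA$. It says that, for every cardinal $\theta$, the usual measure on $2^{\theta}$ extends to a $\cont$-additive measure defined on all subsets of $2^\theta$. Kunen showed that $\PMEA$ is consistent relative to a strongly compact cardinal (see~\cite{fleissner84}).

\begin{thm}[Nyikos~\cite{nyikos} for (1); Burke~\cite{burke} for (2)]\label{thm:nyikosburke}
Assume $\PMEA$.
\begin{enumerate}
 \item Every normal Moore space is metrizable.
 \item Every countably paracompact Moore space is metrizable.
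\end{enumerate}
\end{thm}

A third natural weakening replaces ``finite'' by ``countable'' in (3). A space is \emph{para-Lindel\"of} if every open cover has a locally countable open refinement. The problem of whether para-Lindel\"of spaces are paracompact, and in particular whether para-Lindel\"of Moore spaces are metrizable, goes back at least to the work of Fleissner and Reed~\cite{fleissnerreed} in 1977. See~\cite{burkehandbook} and~\cite{watson} for accounts of this circle of problems. Navy answered the general question and gave half of the answer for Moore spaces.

\begin{thm}[Navy~\cite{navy}]\label{thm:navy}
There is a normal para-Lindel\"of space that is not paracompact. Under $\mathrm{MA}+\lnot\mathrm{CH}$, there is such a space which is a Moore space.
\end{thm}

To our knowledge, it has remained open whether $\mathrm{ZFC}$ alone produces a nonmetrizable para-Lindel\"of Moore space. Theorem~\ref{thm:nyikosburke} rules out only normal or countably paracompact examples, and para-Lindel\"of spaces need not be normal~\cite{kurosaki}. Moreover, a slightly weaker covering property does admit an example in $\mathrm{ZFC}$: Fleissner~\cite{fleissner79} found a nonnormal Moore space with a $\sigma$-locally countable base. We supply the missing half.

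\begin{thm}\label{maintheorem}
$\PMEA$ implies that every para-Lindel\"of Moore space is metrizable. Hence, if a strongly compact cardinal is consistent, then the statement ``every para-Lindel\"of Moore space is metrizable'' is independent of $\mathrm{ZFC}$.
\end{thm}

Figure~\ref{fig:moore} places this theorem among the earlier results.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}
\node (n) at (-4,1.5) {normal};
\node (cp) at (-4,0) {countably paracompact};
\node (m) at (0,0) {metrizable};
\node (pl) at (4,1.5) {para-Lindel\"of};
\node (sb) at (4,0) {$\sigma$-locally countable base};
\draw[->] (n) to (cp);
\draw[->] (pl) to (sb);
\draw[->,dashed] (n) to (m);
\draw[->,dashed] (cp) to (m);
\draw[->,dotted,thick] (pl) to (m);
\draw[->] (sb) to node {\small $\times$} (m);
\end{tikzpicture}
\caption{Properties of Moore spaces. Under $\PMEA$, Theorem~\ref{thm:nyikosburke} gives the dashed arrows and Theorem~\ref{maintheorem} gives the dotted one.}
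\label{fig:moore}
\end{figure}

The argument applies to wider classes of generalized metric spaces. It also yields a separation property of all para-Lindel\"of spaces of small character.

\begin{thm}\label{maintheorem2}
Assume $\PMEA$, and let $X$ be a para-Lindel\"of space of character ${<}\cont$.
\begin{enumerate}
 \item If $X$ is semistratifiable, a $\Sigma$-space, or a submetacompact $w\Delta$-space, then $X$ is paracompact.
 \item Every discrete family of closed semistratifiable subspaces of $X$ can be separated by pairwise disjoint open sets. In particular, $X$ is collectionwise normal with respect to closed metrizable sets.
\end{enumerate}
\end{thm}

Nyikos applies normality to a random partition of a discrete family. He then chooses for each point a neighborhood that works for most partitions. We keep this way of choosing neighborhoods, but we have no separation property to apply to a partition. Instead, we fix countably many open covers and let each member of the discrete family select one of them at random. Para-Lindel\"ofness is applied to the resulting mixed cover. This gives each point a single neighborhood that witnesses local countability for all the covers at once, up to finitely many exceptions for each cover. From this uniformity we obtain a graph with countable components, and then a $\sigma$-locally finite refinement.

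For a cover of size $\theta$, this argument needs a measure on $2^\theta$. Independent families allow us to treat much larger covers with the same measure. As a result, one measurable cardinal suffices up to $\beth_\omega$.

\begin{thm}\label{maintheorem3}
Suppose that $\cont$ is real-valued measurable. Then every para-Lindel\"of Moore space of weight at most $\beth_\omega$ is metrizable. More generally, (1) of Theorem~\ref{maintheorem2} holds for all para-Lindel\"of spaces of character ${<}\cont$ and Lindel\"of degree at most $\beth_\omega$.
\end{thm}

We proceed in the following order.
\begin{itemize}
 \item \textbf{Section~\ref{sec:pre}:} We collect facts on covers, generalized metric spaces and measures, and we define Lindel\"of developments.
 \item \textbf{Section~\ref{sec:random}:} We construct the random cover and prove the uniform form of local countability.
 \item \textbf{Section~\ref{sec:expansion}:} We turn this uniformity into $\sigma$-locally finite families.
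 \item \textbf{Section~\ref{sec:main}:} Theorems~\ref{maintheorem} and~\ref{maintheorem2} are derived.
 \item \textbf{Section~\ref{sec:independent}:} We pass in $\mathrm{ZFC}$ from covers of size $\theta$ to covers of size $2^\theta$, and obtain Theorem~\ref{maintheorem3}.
 \item \textbf{Section~\ref{sec:ques}:} We describe the limits of the method and ask three questions.
\end{itemize}

\section{Preliminaries}\label{sec:pre}

Background on covering properties is in~\cite{burkehandbook}, on generalized metric spaces in~\cite{gruenhage}, and on real-valued measurable cardinals in~\cite[Chapter 54]{fremlin}.

All spaces are regular and $T_1$. The letter $\theta$ stands for an infinite cardinal, $\kappa$ for an uncountable cardinal, and $\cont$ for $2^{\aleph_0}$. Finite sets count as countable. A space has \emph{character} ${<}\kappa$ if each point has a neighborhood base of size less than $\kappa$. Its \emph{Lindel\"of degree} is the least $\theta$ such that every open cover has a subcover of size at most $\theta$. The Lindel\"of degree is bounded by the weight when the latter is infinite.

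An indexed family $\langle A_t \mid t \in T\rangle$ of subsets of a space is \emph{discrete}, \emph{locally finite}, or \emph{locally countable} if each point has a neighborhood that meets $A_t$ for at most one, finitely many, or countably many $t$, respectively. Empty members are allowed. Each of these properties survives \emph{amalgamation}, by which we mean passing to $\langle \bigcup_{h(t)=s}A_t \mid s \in S\rangle$ for a function $h:T \to S$.

\subsection{Covering properties}\label{subsec:covers}

Let $\mathcal{O}$ be a family of open subsets of a space $X$. We write $I(\mathcal{O})$ for the collection of all $Y \subseteq X$ that are covered by a $\sigma$-locally finite family of open subsets of $X$, each contained in a member of $\mathcal{O}$. Local finiteness is required at all points of $X$. The collection $I(\mathcal{O})$ is closed under subsets and countable unions, and each of its members is contained in an open member.

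Let $\Par(X,\theta)$ be the statement that $X \in I(\mathcal{O})$ for every open cover $\mathcal{O}$ of $X$ of size at most $\theta$.

\begin{thm}[Michael~\cite{michael}]\label{thm:michael}
A space $X$ is paracompact if and only if $X \in I(\mathcal{O})$ for every open cover $\mathcal{O}$. Thus $X$ is paracompact if it has Lindel\"of degree at most $\theta$ and $\Par(X,\theta)$ holds.
\end{thm}

A space is \emph{submetacompact} if every open cover has a sequence $\langle \mathcal{U}_m \mid m<\omega\rangle$ of open refinements, each of them a cover, such that every point lies in only finitely many members of some $\mathcal{U}_m$. The usual induction on the order of a point reduces covers of such spaces to discrete families. We include the argument.

\begin{lem}\label{lem:submeta}
Let $Y$ be a closed submetacompact subspace of $X$, and let $\mathcal{O}=\langle O_\gamma \mid \gamma<\theta\rangle$ be a family of open subsets of $X$ covering $Y$. Suppose that $\bigcup_{\gamma<\theta}F_\gamma \in I(\mathcal{O})$ for every discrete family $\langle F_\gamma \mid \gamma<\theta\rangle$ of closed sets with $F_\gamma \subseteq Y \cap O_\gamma$. Then $Y \in I(\mathcal{O})$.
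\end{lem}
\begin{proof}
Let $\langle \mathcal{U}_m \mid m<\omega\rangle$ witness the submetacompactness of $Y$ for the trace of $\mathcal{O}$ on $Y$. Let $H_{m,k}$ be the set of points of $Y$ that lie in at most $k$ members of $\mathcal{U}_m$. These sets are closed and their union is $Y$. So it is enough to prove $H_{m,k}\in I(\mathcal{O})$ by induction on $k$.

The set $H_{m,0}$ is empty. Suppose that $H_{m,k}\subseteq Z$ for an open $Z \in I(\mathcal{O})$, and put $H=H_{m,k+1}\setminus Z$. Every point of $H$ lies in exactly $k+1$ members of $\mathcal{U}_m$. Hence the sets $H \cap \bigcap u$, for $u \in [\mathcal{U}_m]^{k+1}$, partition the closed set $H$ into relatively open sets. They therefore form a discrete family of closed subsets of $X$. Each of them lies in some $O_\gamma$. After amalgamation, the hypothesis gives $H \in I(\mathcal{O})$. Thus $H_{m,k+1}\subseteq H \cup Z \in I(\mathcal{O})$.
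\end{proof}

\subsection{Generalized metric spaces}\label{subsec:gms}

We say that a set is \emph{countably covered} by $\mathcal{V}$ if it is contained in the union of countably many members of $\mathcal{V}$.

\begin{lem}\label{lem:stars}
Let $\mathcal{V}$ be a point-countable open cover of a space, and let $A$ be a set that is not countably covered by $\mathcal{V}$. Then there are distinct points $q_i \in A$ for $i<\omega_1$ such that no member of $\mathcal{V}$ contains two of them. In particular, $A$ is not countably compact.
\end{lem}
\begin{proof}
Choose $q_i \in A \setminus \bigcup_{j<i}\St(q_j,\mathcal{V})$ by recursion. The chosen points form a closed discrete set.
\end{proof}

A sequence $\langle \mathcal{G}_l \mid l<\omega\rangle$ of open covers of a space $Y$ will be called a \emph{Lindel\"of development} if it has the following property:
\begin{itemize}
 \item For every point-countable open cover $\mathcal{V}$ of $Y$, there are sets $Y_l$ with $Y=\bigcup_{l<\omega}Y_l$ such that $G \cap Y_l$ is countably covered by $\mathcal{V}$ whenever $l<\omega$ and $G \in \mathcal{G}_l$.
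\end{itemize}
Apart from submetacompactness and small character, this is the only feature of Moore spaces needed for paracompactness. It is shared by three standard classes.
\begin{itemize}
 \item $Y$ is \emph{semistratifiable} if one can assign to each open $U$ closed sets $U^{(l)}$, $l<\omega$, with union $U$, in such a way that $U \subseteq V$ implies $U^{(l)}\subseteq V^{(l)}$.
 \item $Y$ is a \emph{$\Sigma$-space} if there are a cover $\mathcal{K}$ by closed countably compact sets and a $\sigma$-locally finite family $\mathcal{F}$ of closed sets such that, whenever $K \in \mathcal{K}$ and $U \supseteq K$ is open, some $F \in \mathcal{F}$ satisfies $K \subseteq F \subseteq U$. It is a \emph{strong $\Sigma$-space} if the members of $\mathcal{K}$ can be taken compact.
 \item $Y$ is a \emph{$w\Delta$-space} if there are open covers $\mathcal{G}_l$ such that, for each $x \in Y$, every sequence of points $x_l \in \St(x,\mathcal{G}_l)$ has a cluster point.
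\end{itemize}
Moore spaces are semistratifiable. Semistratifiable spaces and strong $\Sigma$-spaces are subparacompact, and hence submetacompact; see~\cite[Sections 4 and 5]{gruenhage}.

\begin{lem}\label{lem:classes}\mbox{}
\begin{enumerate}
 \item Semistratifiable spaces, $\Sigma$-spaces and $w\Delta$-spaces have Lindel\"of developments.
 \item Every para-Lindel\"of $\Sigma$-space is submetacompact.
\end{enumerate}
\end{lem}
\begin{proof}
In each case of (1), we first define $\mathcal{G}_l$ and then define $Y_l$ from a given point-countable open cover $\mathcal{V}$.

Suppose that $Y$ is semistratifiable. Put $g(l,y)=Y \setminus (Y\setminus\{y\})^{(l)}$, which is an open neighborhood of $y$, and let $\mathcal{G}_l=\{g(l,y)\mid y \in Y\}$. Let $Y_l=\bigcup_{V \in \mathcal{V}}V^{(l)}$. If $y \notin V$, then $V^{(l)}\subseteq (Y\setminus\{y\})^{(l)}$, so $V^{(l)}$ misses $g(l,y)$. It follows that $g(l,y)\cap Y_l \subseteq \St(y,\mathcal{V})$, and this star is countably covered by $\mathcal{V}$.

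Suppose that $Y$ is a $\Sigma$-space, with $\mathcal{F}=\bigcup_l\mathcal{F}_l$ and each $\mathcal{F}_l$ locally finite. Let $\mathcal{G}_l$ consist of the open sets that meet only finitely many members of $\mathcal{F}_l$. Let $Y_l$ be the union of those members of $\mathcal{F}_l$ that are countably covered by $\mathcal{V}$. Then $G \cap Y_l$ is countably covered for every $G \in \mathcal{G}_l$. By Lemma~\ref{lem:stars}, each $K \in \mathcal{K}$ lies in a union $U$ of countably many members of $\mathcal{V}$. Choosing $F \in \mathcal{F}$ with $K \subseteq F \subseteq U$, we see that $K$ is contained in some $Y_l$.

Suppose that $\langle\mathcal{G}_l \mid l<\omega\rangle$ witnesses that $Y$ is a $w\Delta$-space. Let $Y_l$ be the set of $x$ for which $\St(x,\mathcal{G}_l)$ is countably covered by $\mathcal{V}$. Any $G \in \mathcal{G}_l$ that meets $Y_l$ is countably covered. If some $x$ were in no $Y_l$, we could choose $x_l \in \St(x,\mathcal{G}_l)\setminus\bigcup_{k<l}\St(x_k,\mathcal{V})$ for all $l$. This sequence would have no cluster point.

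For (2), Lemma~\ref{lem:stars} shows that closed countably compact subsets of a para-Lindel\"of space are Lindel\"of, and so compact. Hence a para-Lindel\"of $\Sigma$-space is a strong $\Sigma$-space.
\end{proof}

\subsection{Measures defined on all sets}\label{subsec:measures}

A measure is \emph{$\kappa$-additive} if it is additive over disjoint families of fewer than $\kappa$ sets. Let $\PMEA(\kappa,\theta)$ say that the usual product measure on $2^\theta$ extends to a $\kappa$-additive measure on $\mathcal{P}(2^\theta)$. Thus $\PMEA$ is the assertion that $\PMEA(\cont,\theta)$ holds for all $\theta$.

\begin{lem}\label{lem:measure}
Let $\mu$ be a $\kappa$-additive probability measure on $\mathcal{P}(\Omega)$.
\begin{enumerate}
 \item If $\mathcal{E}\subseteq\mathcal{P}(\Omega)$ is upward directed and $|\mathcal{E}|<\kappa$, then $\mu(\bigcup\mathcal{E})=\sup_{E \in \mathcal{E}}\mu(E)$.
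 \item If $\mu(Z_i)>0$ for all $i<\omega_1$, then some point of $\Omega$ belongs to $Z_i$ for uncountably many $i$.
 \item Let $\langle B_\gamma \mid \gamma<\theta\rangle$ be pairwise independent sets, each of measure $a \in (0,1)$. If $\mu(D)>3/4$, then $\mu(D \cap B_\gamma)>a/2$ for all but finitely many $\gamma$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), make the members of $\mathcal{E}$ disjoint along a well-ordering. By additivity, finite unions of the resulting sets approximate $\bigcup\mathcal{E}$ in measure. Each such finite union lies in a member of $\mathcal{E}$.

For (2), recall Ulam's theorem~\cite{ulam} that a finite $\sigma$-additive measure on $\mathcal{P}(\omega_1)$ which vanishes on points is zero. It implies that a disjoint union of $\aleph_1$ many $\mu$-null sets is null, and so $\mu$ is $\aleph_2$-additive. Passing to an uncountable subfamily, we may assume that $\mu(Z_i)\geq\varepsilon$ for a fixed $\varepsilon>0$. The sets $\Omega\setminus\bigcup_{i\geq j}Z_i$ increase with $j<\omega_1$ and have measure at most $1-\varepsilon$. By (1) with $\aleph_2$ in place of $\kappa$, they do not cover $\Omega$. Any point outside their union is as claimed.

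For (3), the functions $1_{B_\gamma}-a$ are pairwise orthogonal in $L^2(\mu)$ and have norm at most $1$. Bessel's inequality, applied to $1_D$, gives
\[
\sum_{\gamma<\theta}\bigl(\mu(D\cap B_\gamma)-a\mu(D)\bigr)^2\leq 1.
\]
Each $\gamma$ with $\mu(D \cap B_\gamma)\leq a/2$ contributes at least $a^2/16$ to this sum.
\end{proof}

The continuum is \emph{real-valued measurable} if some $\cont$-additive probability measure on $\mathcal{P}(\cont)$ vanishes on points. Solovay~\cite{solovay} proved that this is consistent relative to a measurable cardinal. The next result is needed only in Section~\ref{sec:independent}.

\begin{thm}[Gitik--Shelah~\cite{gitikshelah}; see {\cite[\S 543]{fremlin}}]\label{thm:gs}
If $\cont$ is real-valued measurable, then $\PMEA(\cont,\cont)$ holds.
\end{thm}

\section{A random cover associated with a discrete family}\label{sec:random}

Given locally countable covers $\mathcal{G}_l$ for $l<\omega$, a point $p$ has for each $l$ a neighborhood that meets only countably many members of $\mathcal{G}_l$. In general these neighborhoods shrink as $l$ grows. The next lemma gives a weaker conclusion with a neighborhood that does not depend on $l$. It is the only step in which a measure is used.

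\begin{lem}\label{lem:random}
Assume $\PMEA(\kappa,\theta)$. Let $X$ be a para-Lindel\"of space of character ${<}\kappa$. Let $\langle F_\gamma \mid \gamma<\theta\rangle$ be a discrete family of closed sets with union $F$, and let $\mathcal{G}_l$ be a locally countable open cover of $X$ for each $l<\omega$. Then there are
\begin{itemize}
 \item open neighborhoods $N(p)$ of the points $p \in X$,
 \item open neighborhoods $W_l(q)$ of the points $q \in F$, for $l<\omega$, and
 \item finite sets $e_l(p)\subseteq\theta$, for $p \in X$ and $l<\omega$,
\end{itemize}
such that, for all $p \in X$ and $l<\omega$, the set
\[
A_l(p)=\Bigl\{q \in \bigcup_{\gamma\in\theta\setminus e_l(p)}F_\gamma \Bigm| W_l(q)\cap N(p)\neq\emptyset\Bigr\}
\]
meets only countably many members of $\mathcal{G}_l$.
\end{lem}
\begin{proof}
Let $\Omega$ be the set of all functions from $\theta$ to $\omega$. Put $a_l=2^{-l-1}$ and $B_{\gamma,l}=\{z \in \Omega \mid z(\gamma)=l\}$. Map $2^{\theta\times\omega}$ to $\Omega$ by recording the position of the first $1$ in each row, with value $0$ if there is none. Pushing forward a measure given by $\PMEA(\kappa,\theta)$, we obtain a $\kappa$-additive probability measure $\mu$ on $\mathcal{P}(\Omega)$. For each $l$, the sets $B_{\gamma,l}$, $\gamma<\theta$, are independent and have measure $a_l$.

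For each $l$, use para-Lindel\"ofness to choose a point-countable open cover $\mathcal{H}_l$ of $X$ such that each of its members meets at most one $F_\gamma$ and only countably many members of $\mathcal{G}_l$. For $z \in \Omega$, let
\[
\mathcal{C}_z=\{X\setminus F\}\cup\bigcup_{\gamma<\theta}\{H \in \mathcal{H}_{z(\gamma)} \mid H \cap F_\gamma\neq\emptyset\}.
\]
This is an open cover of $X$. Fix a locally countable open cover $\mathcal{R}_z$ that refines it.

\begin{clam}\label{claim:fine}
If $R \in \mathcal{R}_z$ meets $F_\gamma$, then $R$ is contained in a member of $\mathcal{H}_{z(\gamma)}$.
\end{clam}
\begin{proof}[Proof of Claim]
Since $R$ meets $F$, there are $\delta<\theta$ and $H \in \mathcal{H}_{z(\delta)}$ with $R \subseteq H$ and $H \cap F_\delta\neq\emptyset$. The set $H$ also meets $F_\gamma$, so $\delta=\gamma$.
\end{proof}

For an open set $U \subseteq X$, consider the two events
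\begin{align*}
D(U)&=\{z \in \Omega \mid U \text{ meets only countably many members of }\mathcal{R}_z\},\\
E(U)&=\{z \in \Omega \mid U \text{ is contained in a member of }\mathcal{R}_z\}.
\end{align*}
Both grow as $U$ shrinks. When $U$ ranges over an open neighborhood base at a point, the sets $D(U)$ form an upward directed cover of $\Omega$, and so do the sets $E(U)$. The base can be taken of size less than $\kappa$. By (1) of Lemma~\ref{lem:measure}, we can therefore choose the neighborhoods $N(p)$ and $W_l(q)$ so that
\[
\mu\bigl(D(N(p))\bigr)>\frac34
\qquad\text{and}\qquad
\mu\bigl(E(W_l(q))\bigr)>1-\frac{a_l}{4}.
\]
Define
\[
e_l(p)=\Bigl\{\gamma<\theta \Bigm| \mu\bigl(D(N(p))\cap B_{\gamma,l}\bigr)\leq \frac{a_l}{2}\Bigr\}.
\]
This set is finite by (3) of Lemma~\ref{lem:measure}.

\begin{clam}\label{claim:covered}
For all $p$ and $l$, the set $A_l(p)$ is countably covered by $\mathcal{H}_l$.
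\end{clam}
\begin{proof}[Proof of Claim]
If not, Lemma~\ref{lem:stars} provides distinct points $q_i \in A_l(p)$, $i<\omega_1$, no two of which lie in one member of $\mathcal{H}_l$. Let $\gamma_i$ be the index with $q_i \in F_{\gamma_i}$, and put
\[
Z_i=D(N(p))\cap B_{\gamma_i,l}\cap E(W_l(q_i)).
\]
Since $\gamma_i\notin e_l(p)$, we have $\mu(Z_i)>a_l/2-a_l/4>0$. By (2) of Lemma~\ref{lem:measure}, there is $z \in \Omega$ for which $J=\{i<\omega_1 \mid z \in Z_i\}$ is uncountable.

For $i \in J$, choose $R_i \in \mathcal{R}_z$ with $W_l(q_i)\subseteq R_i$. The set $R_i$ meets $F_{\gamma_i}$, and $z(\gamma_i)=l$. By Claim~\ref{claim:fine}, $R_i$ lies in a member of $\mathcal{H}_l$, so it contains no $q_j$ with $j\neq i$. Hence the sets $R_i$, $i \in J$, are distinct. Each of them meets $N(p)$, because $W_l(q_i)$ does. This is impossible, since $z \in D(N(p))$.
\end{proof}

Each member of $\mathcal{H}_l$ meets only countably many members of $\mathcal{G}_l$. By Claim~\ref{claim:covered}, the same is true of $A_l(p)$.
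\end{proof}

\begin{rema}\label{rema:exceptions}
The set $\bigcup_{l<\omega}e_l(p)$ may be infinite, so we cannot expect to remove the exceptional indices by shrinking $N(p)$. This will do no harm, because each locally finite family constructed below involves a single value of $l$.
\end{rema}

\section{Locally finite expansions}\label{sec:expansion}

We now combine Lemma~\ref{lem:random} with a Lindel\"of development. The lemma bounds the number of sets near the discrete family that can meet a given $N(p)$. A further application of para-Lindel\"ofness gives a bound in the opposite direction.

\begin{lem}\label{lem:expansion}
Assume $\PMEA(\kappa,\theta)$. Let $X$ be a para-Lindel\"of space of character ${<}\kappa$, and let $Y$ be a closed subspace with a Lindel\"of development. For every discrete family $\langle F_\gamma \mid \gamma<\theta\rangle$ of closed subsets of $Y$, there are open sets $U_{l,i,\gamma}\subseteq X$, for $l,i<\omega$ and $\gamma<\theta$, such that:
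\begin{enumerate}
 \item $F_\gamma\subseteq\bigcup_{l,i<\omega}U_{l,i,\gamma}$ for each $\gamma<\theta$.
 \item $\langle U_{l,i,\gamma}\mid\gamma<\theta\rangle$ is locally finite in $X$ for all $l,i<\omega$.
\end{enumerate}
\end{lem}
\begin{proof}
Fix a Lindel\"of development of $Y$. Since $Y$ is closed and $X$ is para-Lindel\"of, there are locally countable open covers $\mathcal{G}_l$ of $X$ such that the trace of $\mathcal{G}_l$ on $Y$ refines the $l$-th cover of the development. Apply Lemma~\ref{lem:random} to these covers, and keep its notation $F$, $N(p)$, $W_l(q)$, $e_l(p)$ and $A_l(p)$.

Let $\mathcal{N}$ be a locally countable open cover of $X$ refining $\{N(p)\mid p \in X\}$. For each $N \in \mathcal{N}$, fix a point $p_N$ with $N \subseteq N(p_N)$. Next, let $\mathcal{V}$ be a point-countable open cover of $X$ such that each of its members meets at most one $F_\gamma$ and only countably many members of $\mathcal{N}$. By the choice of the covers $\mathcal{G}_l$, we can write $Y=\bigcup_{l<\omega}Y_l$ and choose countable families $\mathcal{V}_{l,G}\subseteq\mathcal{V}$ with
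\[
G \cap Y_l\subseteq\bigcup\mathcal{V}_{l,G}\qquad(l<\omega,\ G \in \mathcal{G}_l).
\]

Let $S$ be the set of triples $(l,G,V)$ such that $l<\omega$, $G \in \mathcal{G}_l$, $V \in \mathcal{V}_{l,G}$ and $F \cap G \cap V\neq\emptyset$. For $s=(l,G,V)\in S$, let $l(s)=l$, let $\gamma(s)$ be the unique $\gamma$ with $V \cap F_\gamma\neq\emptyset$, and define the open set
\[
W_s=V \cap\bigcup\{W_l(q)\mid q \in F \cap G \cap V\}.
\]
If $q \in F_\gamma$, we can successively choose $l$ with $q \in Y_l$, then $G \in \mathcal{G}_l$ with $q \in G$, and then $V \in \mathcal{V}_{l,G}$ with $q \in V$. This shows that
\begin{equation}\label{eq:cover}
F_\gamma\subseteq\bigcup\{W_s \mid s \in S,\ \gamma(s)=\gamma\}.
\end{equation}

Form a bipartite graph with sides $S$ and $\mathcal{N}$ by joining $s$ to $N$ if and only if
\[
W_s\cap N\neq\emptyset\quad\text{and}\quad\gamma(s)\notin e_{l(s)}(p_N).
\]

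\begin{clam}\label{claim:degree}
Every vertex of this graph has countably many neighbors.
\end{clam}
\begin{proof}[Proof of Claim]
For $s=(l,G,V)$, we have $W_s\subseteq V$, and $V$ meets only countably many members of $\mathcal{N}$.

Now fix $N \in \mathcal{N}$, and let $s=(l,G,V)$ be a neighbor of $N$. There is $q \in F \cap G \cap V$ such that $W_l(q)$ meets $N$, and hence meets $N(p_N)$. Since $q \in F_{\gamma(s)}$ and $\gamma(s)\notin e_l(p_N)$, we have $q \in A_l(p_N)$. Thus $G$ meets $A_l(p_N)$. By Lemma~\ref{lem:random}, this leaves countably many choices of $G$ for each $l$. For each pair $(l,G)$ there are countably many choices of $V$.
\end{proof}

By the claim, every connected component of the graph is countable. Choose a function $h:S \to \omega$ that is injective on the intersection of $S$ with each component, and put
\[
U_{l,i,\gamma}=\bigcup\{W_s \mid s \in S,\ l(s)=l,\ h(s)=i,\ \gamma(s)=\gamma\}.
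\]
Then (1) follows from~\eqref{eq:cover}.

For (2), fix $l,i<\omega$ and $N \in \mathcal{N}$. Suppose that $N$ meets $U_{l,i,\gamma}$ and $\gamma\notin e_l(p_N)$. Then $\gamma=\gamma(s)$ for a neighbor $s$ of $N$ with $h(s)=i$. All neighbors of $N$ lie in one component, so there is at most one such $s$. Therefore $N$ meets $U_{l,i,\gamma}$ for at most $|e_l(p_N)|+1$ values of $\gamma$. As $\mathcal{N}$ is an open cover of $X$, this proves (2).
\end{proof}

\begin{thm}\label{thm:relative}
Assume $\PMEA(\kappa,\theta)$. Let $X$ be a para-Lindel\"of space of character ${<}\kappa$, and let $Y$ be a closed submetacompact subspace with a Lindel\"of development. Then $Y \in I(\mathcal{O})$ for every family $\mathcal{O}$ of at most $\theta$ open subsets of $X$ that covers $Y$.
\end{thm}
\begin{proof}
Write $\mathcal{O}=\langle O_\gamma\mid\gamma<\theta\rangle$, adding empty sets if necessary. Let $\langle F_\gamma\mid\gamma<\theta\rangle$ be a discrete family of closed sets with $F_\gamma\subseteq Y \cap O_\gamma$, and take the sets $U_{l,i,\gamma}$ from Lemma~\ref{lem:expansion}. The sets $U_{l,i,\gamma}\cap O_\gamma$ witness that $\bigcup_{\gamma<\theta}F_\gamma\in I(\mathcal{O})$. Lemma~\ref{lem:submeta} now gives $Y \in I(\mathcal{O})$.
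\end{proof}

\section{Theorems~\ref{maintheorem} and~\ref{maintheorem2}}\label{sec:main}

Under $\PMEA$, Theorem~\ref{thm:relative} is available with $\kappa=\cont$ and every $\theta$. We start with the more general of the two theorems.

\begin{proof}[Proof of Theorem~\ref{maintheorem2}]
In each case of (1), the space $X$ is submetacompact and has a Lindel\"of development, by Lemma~\ref{lem:classes} and the facts preceding it. Theorem~\ref{thm:relative} with $Y=X$ shows that $X \in I(\mathcal{O})$ for every open cover $\mathcal{O}$. By Theorem~\ref{thm:michael}, $X$ is paracompact.

For (2), let $\langle F_\gamma\mid\gamma<\theta\rangle$ be a discrete family of closed semistratifiable subspaces. Its union $Y$ is closed in $X$ and is the topological sum of the $F_\gamma$. So $Y$ is semistratifiable. Let $\mathcal{O}$ be the family of open sets whose closure meets at most one $F_\gamma$. By regularity, $\mathcal{O}$ covers $X$. By Theorem~\ref{thm:relative}, there are locally finite families $\mathcal{U}_n\subseteq\mathcal{O}$, $n<\omega$, which together cover $Y$. Put
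\begin{align*}
U_{n,\gamma}&=\bigcup\{U \in \mathcal{U}_n \mid U \cap F_\gamma\neq\emptyset\},\\
K_{n,\gamma}&=\bigcup\{\overline{U}\mid U \in \mathcal{U}_n,\ \overline{U}\cap F_\gamma=\emptyset\}.
\end{align*}
The set $K_{n,\gamma}$ is closed, misses $F_\gamma$, and contains $U_{n,\delta}$ for every $\delta\neq\gamma$. Hence
\[
V_\gamma=\bigcup_{n<\omega}\Bigl(U_{n,\gamma}\setminus\bigcup_{m\leq n}K_{m,\gamma}\Bigr)
\]
is an open set containing $F_\gamma$. If $\delta\neq\gamma$ and $m \leq n$, the $n$-th term of $V_\gamma$ misses $U_{m,\delta}$, and so it misses the $m$-th term of $V_\delta$. By symmetry, the sets $V_\gamma$ are pairwise disjoint.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{maintheorem}]
A Moore space is first countable and semistratifiable. Under $\PMEA$, a para-Lindel\"of Moore space is therefore paracompact by (1) of Theorem~\ref{maintheorem2}, and it is metrizable by Bing's theorem~\cite{bing}. The independence follows from Kunen's consistency proof for $\PMEA$ and from Theorem~\ref{thm:navy}.
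\end{proof}

\section{Independent families and real-valued measurability}\label{sec:independent}

Except in the proof of Theorem~\ref{maintheorem3}, we work in $\mathrm{ZFC}$ throughout this section. We need a weak form of the classical theorem on independent families, and we recall its short proof.

\begin{lem}[Hausdorff~\cite{hausdorff}; Engelking--Kar{\l}owicz~\cite{ek}]\label{lem:independent}
If $\theta^{\aleph_0}=\theta$, then there are sets $T_\alpha\subseteq\theta$ for $\alpha<2^\theta$ such that $T_\alpha\not\subseteq\bigcup_{\beta\in b}T_\beta$ whenever $b\subseteq 2^\theta$ is countable and $\alpha\notin b$.
\end{lem}
\begin{proof}
The set $\Theta$ of pairs $(x,y)$ with $y \subseteq x \subseteq\theta$ and $x$ countable has size $\theta$. We construct subsets of $\Theta$ indexed by $\mathcal{P}(\theta)$. For $P \subseteq\theta$, let $T_P=\{(x,y)\in\Theta \mid P \cap x=y\}$. Given countably many sets $Q \neq P$, choose a countable $x$ that meets each symmetric difference $P \mathbin{\triangle} Q$. Then $(x,P\cap x)$ belongs to $T_P$ and to none of these $T_Q$.
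\end{proof}

\begin{lem}\label{lem:discrete}
Let $X$ be para-Lindel\"of and $\theta^{\aleph_0}=\theta$. Every open cover of $X$ of size at most $2^\theta$ is refined by an open cover which is a union of $\theta$ discrete families.
\end{lem}
\begin{proof}
Let $\langle O_\alpha\mid\alpha<2^\theta\rangle$ be the cover. By amalgamating a locally countable open refinement, we may assume that this indexed family is locally countable. Choose a locally countable open cover $\mathcal{N}$ such that $a(N)=\{\alpha \mid N \cap O_\alpha\neq\emptyset\}$ is countable for every $N \in \mathcal{N}$.

For each $x \in X$, choose an index $\alpha(x)$ and an open set $V_x$ such that $x \in V_x\subseteq O_{\alpha(x)}$ and $V_x$ meets only countably many members of $\mathcal{N}$. Then
\[
b(x)=\bigcup\{a(N)\mid N \in \mathcal{N},\ N \cap V_x\neq\emptyset\}
\]
is countable. With the sets $T_\alpha$ of Lemma~\ref{lem:independent}, choose
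\[
c(x)\in T_{\alpha(x)}\setminus\bigcup\{T_\beta\mid\beta\in b(x),\ \beta\neq\alpha(x)\}.
\]
For $\xi<\theta$ and $\alpha<2^\theta$, put
\[
D_{\xi,\alpha}=\bigcup\{V_x \mid c(x)=\xi,\ \alpha(x)=\alpha\}.
\]
These open sets cover $X$, and $D_{\xi,\alpha}\subseteq O_\alpha$.

Suppose that some $N \in \mathcal{N}$ meets both $V_x$ and $V_y$, where $c(x)=c(y)$. Then $\alpha(y)\in a(N)\subseteq b(x)$ and $c(x)=c(y)\in T_{\alpha(y)}$. The choice of $c(x)$ forces $\alpha(y)=\alpha(x)$. Hence $\langle D_{\xi,\alpha}\mid\alpha<2^\theta\rangle$ is discrete for each $\xi<\theta$.
\end{proof}

\begin{thm}\label{thm:stepup}
Let $X$ be a para-Lindel\"of space.
\begin{enumerate}
 \item If $\theta^{\aleph_0}=\theta$, then $\Par(X,\theta)$ implies $\Par(X,2^\theta)$.
 \item If $X$ is submetacompact, then $\Par(X,\cont)$ implies $\Par(X,\beth_\omega)$.
\end{enumerate}
\end{thm}
\begin{proof}
For (1), let $\mathcal{O}$ be an open cover of size at most $2^\theta$, and take the sets $D_{\xi,\alpha}$ from the proof of Lemma~\ref{lem:discrete}. The sets $D_\xi=\bigcup_\alpha D_{\xi,\alpha}$, $\xi<\theta$, form an open cover. By $\Par(X,\theta)$ and amalgamation, there are open sets $U_{n,\xi}\subseteq D_\xi$, for $n<\omega$ and $\xi<\theta$, which cover $X$ and are such that $\langle U_{n,\xi}\mid\xi<\theta\rangle$ is locally finite for each $n$.

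Fix $n$. A point has a neighborhood that meets $U_{n,\xi}$ for only finitely many $\xi$. A smaller neighborhood meets at most one $D_{\xi,\alpha}$ for each of those $\xi$. So $\langle U_{n,\xi}\cap D_{\xi,\alpha}\mid\xi<\theta,\ \alpha<2^\theta\rangle$ is locally finite. As $n$ varies, these families witness $X \in I(\mathcal{O})$.

For (2), we have $\beth_1=\cont$ and $\beth_n^{\aleph_0}=\beth_n$ for $1 \leq n<\omega$. By (1), $\Par(X,\beth_n)$ holds for all $n<\omega$. Let $\mathcal{O}=\langle O_\alpha\mid\alpha<\beth_\omega\rangle$ be an open cover, and let $\langle F_\alpha\mid\alpha<\beth_\omega\rangle$ be a discrete family of closed sets with $F_\alpha\subseteq O_\alpha$. The set $H_n=\bigcup_{\alpha<\beth_n}F_\alpha$ is closed. The open cover
\[
\{O_\alpha\mid\alpha<\beth_n\}\cup\{X\setminus H_n\}
\]
has a $\sigma$-locally finite open refinement, and the members of this refinement that meet $H_n$ witness $H_n\in I(\mathcal{O})$. Thus $\bigcup_{\alpha<\beth_\omega}F_\alpha=\bigcup_{n<\omega}H_n\in I(\mathcal{O})$. Lemma~\ref{lem:submeta} gives $X \in I(\mathcal{O})$.
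\end{proof}

\begin{proof}[Proof of Theorem~\ref{maintheorem3}]
Let $X$ be a para-Lindel\"of space of character ${<}\cont$ and Lindel\"of degree at most $\beth_\omega$ which belongs to one of the three classes in (1) of Theorem~\ref{maintheorem2}. Then $X$ is submetacompact and has a Lindel\"of development. Theorem~\ref{thm:gs} gives $\PMEA(\cont,\cont)$, so $\Par(X,\cont)$ holds by Theorem~\ref{thm:relative}. By Theorem~\ref{thm:stepup}, $\Par(X,\beth_\omega)$ holds, and $X$ is paracompact by Theorem~\ref{thm:michael}.

This applies to every para-Lindel\"of Moore space of weight at most $\beth_\omega$. Such a space is then metrizable by Bing's theorem.
\end{proof}

\section{Observations and questions}\label{sec:ques}

For first countable spaces, our arguments use only $\PMEA(\aleph_1,\theta)$. Thus countably additive extensions of the product measures are enough for the metrization of para-Lindel\"of Moore spaces. On the other hand, para-Lindel\"ofness cannot be replaced by the existence of $\sigma$-locally countable open refinements, because of the example in~\cite{fleissner79}.

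We have not settled the corresponding problem for arbitrary first countable spaces. In Lemma~\ref{lem:expansion}, the cover $\mathcal{V}$ depends on the neighborhoods $N(p)$, which depend in turn on the covers $\mathcal{G}_l$. A Lindel\"of development breaks this circle, since one sequence of covers then serves for every $\mathcal{V}$. We do not know a substitute for it.

\begin{ques}
Is it consistent that every first countable para-Lindel\"of space is paracompact? Does $\PMEA$ imply this for submetacompact spaces?
\end{ques}

Submetacompactness is used to pass from open covers to discrete families, on whose members the random choices do not interfere with each other. Burke proved that a submetacompact space with a $\sigma$-locally countable base is a Moore space (see the notes to~\cite[Problem B10]{pearl}). Under $\PMEA$, such a space is therefore metrizable if it is para-Lindel\"of.

\begin{ques}
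Does $\PMEA$ imply that every para-Lindel\"of space with a $\sigma$-locally countable base is metrizable?
\end{ques}

Finally, our proof uses the measure directly and does not pass through Theorem~\ref{thm:nyikosburke}.

\begin{ques}
If there is a nonmetrizable para-Lindel\"of Moore space, must there be a nonmetrizable normal Moore space?
\end{ques}

\end{document}
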